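\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CFB}{\mathbb{C}_{FB}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal{R}_{\mathrm{out}}}
\newcommand{\SNR}{\mathsf{SNR}}

\begin{document}
\title{On the Approximate Capacity Region of the MIMO Interference
Channel with Feedback: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ashraphijuo, Aggarwal and Wang determined the capacity region of the
two-user MIMO interference channel with feedback to within
$N_1+N_2+\max(N_1,N_2)$ bits, where receiver $i$ has $N_i$ antennas.
This paper gives a short proof from first principles, including both
the converse and the coding theorem. The proof needs no optimization
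over input distributions, no block matrix inversion and no
Fourier--Motzkin elimination. It also lowers the gap of user $i$ to
$N_i+\max(N_1,N_2)$ bits and corrects a mismatch in the power
constraint of the original statement. Reciprocity and the generalized
degrees of freedom region follow in a few lines each.
\end{abstract}

\section{Introduction}

When two wireless links share a band, output feedback lets each
transmitter overhear the other, and this can raise the capacity by an
unbounded amount. The exact capacity region of the Gaussian
interference channel (IC) is unknown, so such gains are measured
through approximations whose error does not depend on the channel
gains.

Without feedback, Etkin, Tse and Wang \cite{ETW} showed that
Han--Kobayashi message splitting \cite{HK} comes within one bit of
capacity for single antennas. Telatar and Tse \cite{TT} covered the
multiple-input multiple-output (MIMO) IC with bounds indexed by input
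distributions, and Karmakar and Varanasi \cite{KV} obtained explicit
bounds. With feedback, Suh and Tse \cite{ST} proved a two-bit gap for
single antennas. They also remarked that a MIMO approximation could be
inferred from their deterministic result in the manner of \cite{TT}.
Other feedback links and noisy feedback are treated in
\cite{Sahai,Quintero}.

The only full derivation for the MIMO IC with feedback that we know of
is that of Ashraphijuo, Aggarwal and Wang \cite{AAW}. It takes a coding
theorem and an entropy outer bound from \cite{ST}. The outer bound is
evaluated for each cross-covariance of the two inputs, by block matrix
inversion and a matrix monotonicity lemma. A second computation removes
the cross-covariance, and a third evaluates the inner bound.

The first result of this paper is a short proof of their main theorem
\cite[Theorem 3]{AAW}, with a smaller gap. It uses no result of
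\cite{AAW}, \cite{ST} or \cite{TT}, and it rests on two observations.
\begin{itemize}
\item A code can be compared directly with one fixed Gaussian model, by
applying the linear estimator of that model to the signals of the code.
The resulting error involves only one of the two inputs, so their
correlation never has to be tracked.
\item Both directions reduce to the same system of inequalities, with
one auxiliary rate $r_i$ per user. The converse reads $r_i$ off an
arbitrary code, and the coding scheme spends $r_i$ as a common rate.
The two systems differ by at most one bit per receive antenna in each
term.
\end{itemize}

Several ingredients are borrowed. The side information in the converse
and the architecture of the code (message splitting, block Markov
encoding and backward decoding) are those of Suh and Tse \cite{ST}. The
use of a second noisy copy of the interference as the common signal,
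and the estimate \eqref{loss} for it, are due to Telatar and Tse
\cite{TT}. Gaussian bounds on conditional entropies under feedback go
back to Thomas \cite{Thomas}, the factor of two for correlated signals
appears in \cite{CP,AAW}, and threshold decoding is Shannon's
\cite{Shannon}. Our contribution is the direct argument that joins
them.

The second result concerns the power constraint. The model in
\cite{AAW} bounds the trace of each input covariance by $1$, but the
code there uses the covariance $I_{M_i}$, whose trace is $M_i$. We
prove the theorem verbatim under the covariance bound $I_{M_i}$, which
is the constraint that both halves of the proof in \cite{AAW} use.
Under the trace bound, the inner inclusion is false as printed. We give
a counterexample and a corrected statement with the same constants.

The third result is a short derivation of the two other conclusions of
\cite{AAW}: reciprocity and the generalized degrees of freedom (GDoF)
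region.

Section II fixes the model. Section III treats the capacity region,
Section IV treats the GDoF region, and Section V concludes. The outer
and inner bounds are proved in Appendices A and B. The main theorem
depends only on Section II and these two appendices.

\section{Channel Model and Preliminaries}

Throughout, $i\in\{1,2\}$ and $j$ is the other index. Transmitter $i$
has $M_i$ antennas and receiver $i$ has $N_i$ antennas. At time $t$,
receiver $i$ observes
\[
Y_i[t]=G_{ii}X_i[t]+G_{ji}X_j[t]+Z_i[t].
\]
The four complex matrices $G_{kl}=\sqrt{\rho_{kl}}H_{kl}$ are fixed,
arbitrary and known to all nodes. The noises
$Z_i[t]\sim\mathsf{CN}(0,I_{N_i})$ are independent across $i$ and $t$.
The messages $W_1,W_2$ are independent and uniform, and $X_i[t]$ is a
function of $(W_i,Y_i^{t-1})$. For given matrices $Q_i\succeq0$, a code
of length $n$ must satisfy
\begin{equation}\label{power}
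\frac1n\sum_{t=1}^n\E\,X_i[t]X_i[t]^\dagger\preceq Q_i .
\end{equation}
The capacity region $\CFB$ is the closure of the set of rate pairs
attainable with vanishing average error probability. The case
$Q_i=I_{M_i}$ gives the formulas of \cite{AAW}.

For a rate region $\mathcal A$, write
\begin{align*}
\mathcal A\oplus(\delta_1,\delta_2)&=\{(R_1,R_2)\ge0:
((R_1-\delta_1)^+,(R_2-\delta_2)^+)\in\mathcal A\},\\
\mathcal A\ominus(\delta_1,\delta_2)&=\{(R_1,R_2)\ge0:
(R_1+\delta_1,R_2+\delta_2)\in\mathcal A\}.
\end{align*}
The region is \emph{within $\delta$ bits} of capacity if
$\mathcal A\subseteq\CFB\subseteq\mathcal A\oplus(\delta,\delta)$.

Logarithms are binary. We write $h$ for differential entropy minus
$\log\pi e$ per complex coordinate. Thus the noise has entropy zero,
and a $\mathsf{CN}(0,\Sigma)$ vector has entropy $\log\det\Sigma$. The
maximum entropy property of the Gaussian law and the concavity of
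$\log\det$ give, for any random vectors $V[t]$,
\begin{equation}\label{maxent}
\frac1n\sum_t h(V[t])\le
\log\det\Big(\frac1n\sum_t\E\,V[t]V[t]^\dagger\Big).
\end{equation}

Random vectors without a time index belong to the following
\emph{reference model}. Take $X_i\sim\mathsf{CN}(0,Q_i)$ and
$Z_i\sim\mathsf{CN}(0,I_{N_i})$, all independent, and put
\begin{equation}\label{ref}
S_i=G_{ij}X_i+Z_j,\qquad T_i=G_{ii}X_i+Z_i,\qquad
Y_i=G_{ii}X_i+S_j=T_i+G_{ji}X_j .
\end{equation}
Let $L_iS_i=\E[T_i\mid S_i]$ be the linear estimate of $T_i$ from
$S_i$. Define
\begin{equation}\label{acp}
a_i=h(Y_i),\qquad c_i=h(S_i),\qquad p_i=h(T_i|S_i)=h(T_i-L_iS_i).
\end{equation}
These numbers are nonnegative, and $c_i=h(Y_j|X_j)\le a_j$. By the
usual formula for a Gaussian conditional covariance,
\begin{align*}
a_i&=\log\det(I+G_{ii}Q_iG_{ii}^\dagger+G_{ji}Q_jG_{ji}^\dagger),\\
c_i&=\log\det(I+G_{ij}Q_iG_{ij}^\dagger),\\
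p_i&=\log\det\big(I+G_{ii}Q_iG_{ii}^\dagger
-G_{ii}Q_iG_{ij}^\dagger(I+G_{ij}Q_iG_{ij}^\dagger)^{-1}
G_{ij}Q_iG_{ii}^\dagger\big).
\end{align*}

All our regions have the same shape. For any six nonnegative
parameters, let $\cP(a_i,c_i,p_i)$ be the set of $(R_1,R_2)\ge0$ with
\begin{equation}\label{six}
R_i\le a_i,\qquad R_i\le p_i+c_i,\qquad R_1+R_2\le p_i+a_j
\qquad(i=1,2).
\end{equation}
Let $\cR$ denote this region for the values \eqref{acp}. When
$Q_i=I_{M_i}$, it is term for term the region $\cR_o(0)$ of \cite{AAW}.

\begin{lemma}\label{clip}
Suppose that the parameters are nonnegative and that $c_i\le a_j$ for
$i=1,2$. If a pair of real numbers $(R_1,R_2)$ satisfies \eqref{six},
then so does $(R_1^+,R_2^+)$.
\end{lemma}
\begin{proof}
The individual bounds survive because their right sides are
nonnegative. If the pair has changed, one new coordinate is zero. The
sum bounds then follow from the individual bounds, since
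$p_i+a_j\ge\max(a_j,\,p_i+c_i)$.
\end{proof}

\section{Capacity Region of MIMO IC with Feedback}

We state the outer bound, then the inner bound, and then compare them.

\begin{theorem}\label{outer}
$\CFB\subseteq\Rout:=\cP(a_i+N_i,\;c_i,\;p_i)$.
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

\begin{theorem}\label{inner}
$\CFB\supseteq\Rin:=
\cP\big((a_i-N_i)^+,\;(c_i-N_j)^+,\;(p_i-N_i)^+\big)$.
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

The main theorem now follows by subtraction. With $Q_i=I_{M_i}$, it
contains \cite[Theorem 3]{AAW}.

\begin{theorem}\label{main}
Let $N=N_1+N_2$ and $N_*=\max(N_1,N_2)$. Then
\begin{equation}\label{sandwich}
\cR\ominus(N,N)\subseteq\CFB\subseteq\cR\oplus(N_1,N_2),
\end{equation}
and
\begin{equation}\label{gap}
\Rin\subseteq\CFB\subseteq\Rin\oplus(N_1+N_*,\,N_2+N_*).
\end{equation}
In particular, $\Rin$ is within $2N_*$ bits of capacity, and hence
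within $N_1+N_2+\max(N_1,N_2)$ bits.
\end{theorem}
\begin{proof}
In passing from one region to another, the right sides of \eqref{six}
fall by at most the following amounts.
\[
\begin{array}{l|ccc}
 & R_i\le a_i & R_i\le p_i+c_i & R_1+R_2\le p_i+a_j\\ \hline
\Rout\text{ to }\cR & N_i & 0 & N_j\\
\cR\text{ to }\Rin & N_i & N & N\\
\Rout\text{ to }\Rin & 2N_i & N & N+N_j
\end{array}
\]
Subtracting $(\delta_1,\delta_2)$ from a rate pair lowers the three
left sides by $\delta_i$, $\delta_i$ and $\delta_1+\delta_2$. The
choices $\delta_i=N_i$, $\delta_i=N$ and $\delta_i=N_i+N_*$ cover the
three rows, respectively. Lemma~\ref{clip} applies to both $\cR$ and
$\Rin$, so
\begin{equation}\label{three}
\begin{gathered}
\Rout\subseteq\cR\oplus(N_1,N_2),\qquad
\cR\subseteq\Rin\oplus(N,N),\\
\Rout\subseteq\Rin\oplus(N_1+N_*,\,N_2+N_*).
\end{gathered}
\end{equation}
The second inclusion implies $\cR\ominus(N,N)\subseteq\Rin$.
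Theorems~\ref{outer} and \ref{inner} complete the proof.
\end{proof}

For single antennas, \eqref{gap} gives a gap of two bits. This matches
\cite{ST}, whereas \cite{AAW} gives three.

Now replace \eqref{power} by the trace constraint
$\frac1n\sum_t\E\|X_i[t]\|^2\le1$. As in \cite{WSS}, we pass to it by
taking a union over covariances.

\begin{corollary}\label{trace}
Under the trace constraint, Theorem~\ref{main} holds with the same
constants when $\cR$ and $\Rin$ are replaced by their unions over all
$Q_1,Q_2\succeq0$ with $\operatorname{tr}Q_i\le1$.
\end{corollary}
\begin{proof}
Each $\Rin$ in the union is achievable by Theorem~\ref{inner}.
Conversely, take a point of the capacity region and a sequence of codes
whose rates tend to it, with growing length and vanishing error. Apply
Appendix A to each code, with $Q_i$ equal to the left side of
\eqref{power} for that code. Along a subsequence these matrices
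converge, and the quantities \eqref{acp} are continuous in them. Hence
the point lies in $\Rout$ for the limiting pair $(Q_1,Q_2)$. Now use
\eqref{three} for each pair separately.
\end{proof}

The trace constraint implies \eqref{power} with $Q_i=I_{M_i}$, so the
outer inclusion in \eqref{sandwich} remains true for $\cR_o(0)$ itself.
The inner inclusion does not. Take $(M_1,N_1,M_2,N_2)=(4,4,1,1)$,
$G_{11}=\sqrt{63}\,I_4$, $G_{22}=\sqrt{63}$ and $G_{12}=G_{21}=0$. Then
$\cR_o(0)=[0,24]\times[0,6]$, so $(19,1)\in\cR_o(0)\ominus(5,5)$. Under
the trace constraint, however,
\[
R_1\le\max_{\operatorname{tr}Q_1\le1}\log\det(I+63\,Q_1)
=4\log(67/4)<17 .
\]

We next consider the reciprocal channel, in which the antenna numbers
$M_i$ and $N_i$ are exchanged and $G^R_{kl}=G_{lk}^T$. Let $\CFB^R$ be
its capacity region. The following is \cite[Theorem 4]{AAW}.

\begin{theorem}\label{recip}
With identity covariance bounds, a channel and its reciprocal have the
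same region $\cR$. Consequently, with $M=M_1+M_2$,
\[
\CFB\subseteq\CFB^R\oplus(M+N_1,\,M+N_2),\qquad
\CFB^R\subseteq\CFB\oplus(N+M_1,\,N+M_2).
\]
\end{theorem}
\begin{proof}
The function $\ell(G)=\log\det(I+GG^\dagger)$ depends only on the
nonzero singular values of $G$, so $\ell(G)=\ell(G^T)$. Put
$b_i=p_i+c_i=h(T_i,S_i)$. Then
\begin{equation}\label{ell}
a_i=\ell([G_{ii}\ \ G_{ji}]),\qquad
b_i=\ell([G_{ii}^T\ \ G_{ij}^T]),\qquad c_i=\ell(G_{ij}).
\end{equation}
The right sides of \eqref{six} are $a_i$, $b_i$ and $b_i+a_j-c_i$.
Passing to the reciprocal channel exchanges $a_i$ with $b_i$ and $c_1$
with $c_2$. This exchanges the two bounds on each $R_i$, and also the
two sum bounds, so $\cR$ is unchanged. The inclusions follow from
Theorems~\ref{outer} and \ref{inner} and from \eqref{three}, applied to
both channels.
\end{proof}

\section{GDoF Region of MIMO IC with Feedback}

Let $\rho_{kl}=\SNR^{\alpha_{kl}+o(1)}$ with $\alpha_{kl}\ge0$, and let
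the entries of the matrices $H_{kl}$ be drawn independently from
$\mathsf{CN}(0,1)$. Given a list of $u_1$ copies of $\beta_1$ and $u_2$
copies of $\beta_2$, let $f(u,(\beta_1,u_1),(\beta_2,u_2))$ be the sum
of its $\min(u,u_1+u_2)$ largest entries.

\begin{theorem}\label{gdof}
Let $Q_i=I_{M_i}$. With probability one, $\CFB/\log\SNR$ converges as
$\SNR\to\infty$ to $\cP(\hat a_i,\hat c_i,\hat b_i-\hat c_i)$, where
\begin{gather*}
\hat a_i=f(N_i,(\alpha_{ii},M_i),(\alpha_{ji},M_j)),\qquad
\hat b_i=f(M_i,(\alpha_{ii},N_i),(\alpha_{ij},N_j)),\\
\hat c_i=\alpha_{ij}\min(M_i,N_j).
\end{gather*}
\end{theorem}
\begin{proof}
By \eqref{three}, it suffices to find the growth of the quantities
\eqref{ell}. If $H$ has $u$ rows and
$\Lambda=\operatorname{diag}(\lambda_k)$, expansion in principal minors
gives
\[
\det(I+H\Lambda H^\dagger)=\det(I+\Lambda H^\dagger H)
=\sum_J\det(H_J^\dagger H_J)\prod_{k\in J}\lambda_k ,
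\]
where $H_J$ consists of the columns indexed by $J$. With probability
one, the coefficient is positive for $|J|\le u$ and zero otherwise. The
exponent of the sum is therefore the largest total exponent of at most
$u$ of the $\lambda_k$. For \eqref{ell} this gives $\hat a_i$,
$\hat b_i$ and $\hat c_i$.
\end{proof}

To recover the form in \cite[Theorem 5]{AAW}, where the coordinates are
written $\alpha_{ii}d_i$, put $k_i=\min((M_i-N_j)^+,N_i)$. Separating
the cases $\alpha_{ii}\le\alpha_{ij}$ and $\alpha_{ii}>\alpha_{ij}$
gives
\[
\hat b_i-\hat c_i=\alpha_{ii}k_i
+(\alpha_{ii}-\alpha_{ij})^+\big(\min(M_i,N_i)-k_i\big).
\]
The trace constraint gives the same limit. Its capacity region lies
between those for $Q_i=I/M_i$ and $Q_i=I$, and the factor $1/M_i$ can
be absorbed into the $\rho_{kl}$ without changing their exponents.

\section{Conclusions}

Three entropies per user in a single Gaussian model determine the
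feedback capacity region of the MIMO IC to within $2\max(N_1,N_2)$
bits. Each side of the approximation has one source of loss. In the
converse, correlation between the inputs can double the received
covariance. In the code, the undecoded interference can double the
noise covariance. We do not claim that the resulting gap is the
smallest possible.

\appendices

\section{Proof of Outer Bound for Theorem \ref{outer}}

Fix $i$ and a code of length $n$ with rates $R_1,R_2$ and error
probabilities at most $e$. Put $\epsilon=1/n+e\max(R_1,R_2)$. Define
$S_i[t]$ and $T_i[t]$ by \eqref{ref}, using the actual inputs and
noises at time $t$.

\noindent\textbf{Second moments:} We claim that
\begin{equation}\label{moments}
\frac1n\sum_t h(S_i[t])\le c_i,\quad
\frac1n\sum_t h(T_i[t]-L_iS_i[t])\le p_i,\quad
\frac1n\sum_t h(Y_j[t])\le a_j+N_j .
\end{equation}
The noises at time $t$ have mean zero and are independent of the inputs
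at time $t$. Each of the first two vectors is a fixed linear function
of $X_i[t]$ and these noises. By \eqref{power}, its average second
moment is at most its covariance in the reference model. For the third
vector, apply $(u+v)(u+v)^\dagger\preceq2uu^\dagger+2vv^\dagger$ to the
two signal terms. Its average second moment is then at most twice the
covariance of $Y_j$, and the factor two adds $N_j$ to the
log-determinant. Now \eqref{maxent} gives \eqref{moments}.

\noindent\textbf{The auxiliary rate:} Since $(W_j,Y_j^{t-1})$
determines $X_j[t]$, we have
\[
r_i:=\frac1n h(Y_j^n|W_j)=\frac1n\sum_t h(S_i[t]\mid W_j,Y_j^{t-1}).
\]
Dropping the conditioning shows that $r_i\le c_i$. Adding $X_i[t]$ to
the conditioning leaves only $Z_j[t]$, which shows that $r_i\ge0$.

The pair $(W_j,Y_j^n)$ determines every $X_j[t]$, and hence every
$S_i[t]=Y_j[t]-G_{jj}X_j[t]$. We may therefore subtract
$G_{ji}X_j[t]+L_iS_i[t]$ from $Y_i[t]$ and then drop the conditioning:
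\[
h(Y_i^n|W_j,Y_j^n)\le\sum_t h(T_i[t]-L_iS_i[t])\le np_i .
\]
Also $h(Y_1^n,Y_2^n|W_1,W_2)=\sum_t h(Z_1[t],Z_2[t])=0$, because the
two messages and the past outputs determine both current inputs.

\noindent\textbf{The rate bounds:} By Fano's inequality and the
independence of the messages,
\begin{align*}
n(R_i-\epsilon)&\le I(W_i;Y_1^n,Y_2^n|W_j)
=h(Y_j^n|W_j)+h(Y_i^n|W_j,Y_j^n)\le n(r_i+p_i),\\
n(R_j-\epsilon)&\le I(W_j;Y_j^n)
=h(Y_j^n)-h(Y_j^n|W_j)\le n(a_j+N_j-r_i).
\end{align*}
Use $r_i\le c_i$ in the first line, use $r_i\ge0$ in the second, and
add the two lines. This gives, respectively,
\[
R_i\le p_i+c_i+\epsilon,\qquad R_j\le a_j+N_j+\epsilon,\qquad
R_1+R_2\le p_i+a_j+N_j+2\epsilon .
\]
Taking $i=1,2$ and letting $\epsilon\to0$ proves the theorem.\hfill$\square$

\section{Proof of Achievability for Theorem \ref{inner}}

\noindent\textbf{The common signal:} Add to the reference model the
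vectors $U_i=G_{ij}X_i+Z_j'$, where $Z_1',Z_2'$ are fresh independent
copies of $Z_1,Z_2$. Then $(T_i,U_i)$ has the same law as $(T_i,S_i)$,
and
\begin{equation}\label{loss}
h(S_i|U_i)\le h(S_i-U_i)=h(Z_j-Z_j')=N_j .
\end{equation}
By independence, $h(Y_i|U_1,U_2,X_i)=h(S_j|U_j)\le N_i$. Moreover,
\[
h(Y_i|U_1,U_2)\ge h(Y_i|U_1,U_2,X_j)=h(T_i|U_i)=p_i .
\]
Therefore
\begin{equation}\label{infos}
\begin{aligned}
\tilde c_i&:=I(U_i;S_i)\ge(c_i-N_j)^+,\\
\tilde a_i&:=I(U_1,U_2,X_i;Y_i)\ge(a_i-N_i)^+,\\
\tilde p_i&:=I(X_i;Y_i|U_1,U_2)\ge(p_i-N_i)^+ .
\end{aligned}
\end{equation}
Fix $(R_1,R_2)\in\Rin\subseteq\cP(\tilde a_i,\tilde c_i,\tilde p_i)$.
Split $R_i$ into a common rate $r_i=(R_i-\tilde p_i)^+$ and a private
rate $q_i=R_i-r_i$. The inequalities \eqref{six} give
\begin{equation}\label{split}
r_i\le\tilde c_i,\qquad r_1+r_2+q_i=R_i+r_j\le\tilde a_i,\qquad
q_i\le\tilde p_i .
\end{equation}

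\noindent\textbf{The test:} Fix an integer $B\ge2$ and put $\eta=1/B$.
Each quantity in \eqref{infos} has the form $\gamma=I(V;Y|D)$, with $D$
possibly empty. Because of the noise, the conditional densities
$\phi(y|v,d)$ and $\phi(y|d)$ are nondegenerate Gaussian densities.
Sequences $(v^n,d^n,y^n)$ \emph{pass the $\gamma$-test} if
\[
\prod_{t=1}^n\frac{\phi(y[t]\mid v[t],d[t])}{\phi(y[t]\mid d[t])}
\ge2^{n(\gamma-\eta)} .
\]
We need two facts.
\begin{enumerate}
\item[(a)] A sequence of $n$ independent copies of $(V,D,Y)$ passes
with probability tending to one, by the law of large numbers.
\item[(b)] If $V^n$ is redrawn from its law given $D^n$, conditionally
independently of $Y^n$, the probability of passing is at most
$2^{-n(\gamma-\eta)}$. Indeed, the product then has conditional mean
one given $(D^n,Y^n)$, and Markov's inequality applies.
\end{enumerate}

\noindent\textbf{The code:} Take index sets $\mathcal M_i$ and
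$\mathcal W_i$ of sizes $\lfloor2^{n(r_i-2\eta)^+}\rfloor$ and
$\lfloor2^{n(q_i-2\eta)^+}\rfloor$. Independently for each $i$, each
$s\in\mathcal M_1\times\mathcal M_2$ and each $m\in\mathcal M_i$, draw
$u_i(s,m)$ as $n$ independent copies of $U_i$. Then draw the codewords
$x_i(s,m,w)$, $w\in\mathcal W_i$, conditionally independently from the
law of $X_i^n$ given $U_i^n=u_i(s,m)$.

The message of user $i$ consists of $B-1$ pairs
$(m_i^k,w_i^k)\in\mathcal M_i\times\mathcal W_i$, for $1\le k<B$. Put
$s^k=(m_1^k,m_2^k)$, and fix the boundary values $s^0=s^B=(1,1)$ and
$w_i^B=1$. In block $k=1,\dots,B$, transmitter $i$ sends
\[
x_i(s^{k-1},m_i^k,w_i^k).
\]
Each node uses its own estimates for the indices it does not know. The
estimates are formed as follows, with an arbitrary choice unless
exactly one candidate passes.
\begin{itemize}
\item After block $k<B$, transmitter $j$ subtracts its own signal from
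its feedback to obtain $S_i^n$. Knowing $s^{k-1}$, it estimates $m_i^k$
by the $m$ for which $u_i(s^{k-1},m)$ and $S_i^n$ pass the
$\tilde c_i$-test. It then knows $s^k$.
\item Receiver $i$ treats the blocks in the order $k=B,\dots,1$.
Knowing $s^k$, it estimates $(s^{k-1},w_i^k)$ by the pair $(s,w)$ for
which $u_1(s,m_1^k)$, $u_2(s,m_2^k)$, $x_i(s,m_i^k,w)$ and the output
$Y_i^n$ of block $k$ pass both the $\tilde a_i$-test and the
$\tilde p_i$-test.
\end{itemize}
To meet the power constraint, a transmitter sends zeros in place of any
codeword that violates
\begin{equation}\label{emp}
\frac1n\sum_t x[t]x[t]^\dagger\preceq(1+\eta)Q_i ,
\end{equation}
and one silent block is appended. Since $B(1+\eta)=B+1$, the constraint
\eqref{power} holds for every realization.

\noindent\textbf{The error probability:} Fix the messages. Consider an
ideal run in which every node is handed the true values of the indices
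it would have estimated in other blocks, and no codeword is replaced by
zeros. In each block, the true codewords and the outputs are then $n$
independent copies of the reference variables. By (a), the true
candidates pass their tests with probability tending to one. The true
codewords also satisfy \eqref{emp} with probability tending to one, by
the law of large numbers on the range of $Q_i$.

There are three kinds of false candidate in block $k$.
\begin{enumerate}
\item At transmitter $j$, $m\ne m_i^k$. Then $u_i(s^{k-1},m)$ is
independent of $S_i^n$. These candidates lie in $\mathcal M_i$, and we
use the $\tilde c_i$-test.
\item At receiver $i$, $s\ne s^{k-1}$. Then all three codewords are
jointly independent of $Y_i^n$. These candidates lie in
$\mathcal M_1\times\mathcal M_2\times\mathcal W_i$, and we use the
$\tilde a_i$-test.
\item At receiver $i$, $s=s^{k-1}$ and $w\ne w_i^k$. Then $u_1,u_2$ are
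correct, and $x_i$ is conditionally independent of $Y_i^n$ given them.
These candidates lie in $\mathcal W_i$, and we use the
$\tilde p_i$-test.
\end{enumerate}
In each case, let $\gamma$ be the value in the test used. By
\eqref{split}, the index set either is a singleton, so that there is no
false candidate, or has at most $2^{n(\gamma-2\eta)}$ elements. By (b)
and the union bound, some false candidate of the given kind passes with
probability at most $2^{-n\eta}$. There are only $B$ blocks. So, with
probability tending to one, the ideal run has no wrong decision and no
violation of \eqref{emp}.

On that event, the real run with the same codebook and noises agrees
with the ideal run. For the transmitters this follows by induction on
increasing $k$, and for the receivers by induction on decreasing $k$.
Thus the error probability, averaged over messages and codebooks, tends
to zero, and some sequence of fixed codebooks does as well. As
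$n\to\infty$, the rate of user $i$ tends to at least
$\frac{B-1}{B+1}(R_i-4/B)$. Letting $B\to\infty$ gives
$(R_1,R_2)\in\CFB$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AAW} M.~Ashraphijuo, V.~Aggarwal, and X.~Wang, ``On the
capacity region and the generalized degrees of freedom region for the
MIMO interference channel with feedback,'' arXiv:1212.4902.

\bibitem{ETW} R.~Etkin, D.~Tse, and H.~Wang, ``Gaussian interference
channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory},
vol.~54, no.~12, 2008.

\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region
for the interference channel,'' \emph{IEEE Trans. Inf. Theory},
vol.~27, no.~1, 1981.

\bibitem{TT} E.~Telatar and D.~Tse, ``Bounds on the capacity region of
a class of interference channels,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2007.

\bibitem{KV} S.~Karmakar and M.~K. Varanasi, ``The capacity region of
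the MIMO interference channel and its reciprocity to within a constant
gap,'' arXiv:1102.0267.

\bibitem{ST} C.~Suh and D.~Tse, ``Feedback capacity of the Gaussian
interference channel to within 2 bits,'' \emph{IEEE Trans. Inf.
Theory}, vol.~57, no.~5, 2011; arXiv:1005.3338.

\bibitem{Sahai} A.~Sahai, V.~Aggarwal, M.~Yuksel, and A.~Sabharwal,
``Capacity of all nine models of channel output feedback for the
two-user interference channel,'' arXiv:1104.4805.

\bibitem{Quintero} V.~Quintero, S.~M. Perlaza, I.~Esnaola, and
J.-M. Gorce, ``Approximate capacity region of the two-user Gaussian
interference channel with noisy channel-output feedback,''
arXiv:1611.05322.

\bibitem{Thomas} J.~A. Thomas, ``Feedback can at most double Gaussian
multiple access channel capacity,'' \emph{IEEE Trans. Inf. Theory},
vol.~33, no.~5, 1987.

\bibitem{CP} T.~M. Cover and S.~Pombra, ``Gaussian feedback capacity,''
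\emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.

\bibitem{Shannon} C.~E. Shannon, ``Certain results in coding theory for
noisy channels,'' \emph{Information and Control}, vol.~1, no.~1, 1957.

\bibitem{WSS} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The
capacity region of the Gaussian multiple-input multiple-output
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9,
2006.

\end{thebibliography}
\end{document}
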